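\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{stmaryrd}
\usepackage[inline]{enumitem}

\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cuts}[2]{\langle #1,#2\rangle}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Tab}{\mathcal{T}}
\newcommand{\lty}{\mathsf{lty}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\chk}{\mathsf{check}}
\newcommand{\true}{\mathit{true}}

\begin{document}

\title{First Verdicts: Queue-Based Tableaux for Signal Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tableau for Signal Temporal Logic (STL) should need a transition only when
some subformula changes its truth value. Yu, Lee, and Bae recently showed that
such tableaux exist over finite signals, with $O(|\varphi|\cdot r(\varphi))$
clocks and $2^{O(|\varphi|\cdot r(\varphi))}$ states, where $r(\varphi)$ is the
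resolution of the formula. Their proof develops a calculus of interval
predicates, expansion rules, and closures. We give a short, self-contained
proof of the same theorem. Each interval of a partition issues one
\emph{verdict} on an until formula, addressed to all sufficiently old times,
and the truth value at a time is the first verdict it receives. Guessed truth
values can therefore be checked in first-in, first-out order, by a bounded
queue with one clock per entry. The same queue serves every temporal operator,
including timed until, which does not have to be rewritten.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An automaton for a temporal formula can be built by guessing and checking: each
state guesses the truth value of every subformula, and the transitions check
that the guesses agree with the meaning of the operators~\cite{VW86}. In
discrete time, the check for an until formula compares two consecutive
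positions.

For Signal Temporal Logic (STL)~\cite{MN04}, the check is harder to schedule.
A guess for $\chi\U_{[a,b]}\psi$ at time $t$ concerns the whole window $[t,t+b]$,
and there are uncountably many such guesses. It is natural to let clocks
trigger extra transitions when timing bounds expire. However, these transitions
can fall at times when no subformula changes, and they add to the cost of
analyzing the product of the automaton with a hybrid system.

Yu, Lee, and Bae~\cite{YLB26} proved that extra transitions are unnecessary.
Their main theorem gives a finite tableau that can follow \emph{any} partition
of a signal on which all subformulas are stable, with one state per interval.
The proof introduces four clocked forms of interval predicates, whose expansion
rules have fifteen branches and are correct under three invariants. It then
develops subsumption and closures, proves that expansion terminates, and
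obtains an infinite tableau, which is made finite by merging and pruning.

This paper returns to guessing and checking, and observes that the guesses can
be checked \emph{in the order in which they were made}. When an interval ends,
the values of $\chi$ and $\psi$ on it determine a delay, which is $0$, $a$, or
$b$, and a verdict, which is true or false. Every guess that is still
unchecked and is older than the delay must equal the verdict. The unchecked
times thus form one interval, on which correct guesses change value only a few
times. A bounded queue stores these changes, and the tableau is a product of
such queues.

Our contributions are:
\begin{enumerate*}[label=(\arabic*)]
\item \emph{A first-verdict rule} that describes until over a partition,
  uniformly in the timing interval and in the types of the endpoints, and a
  queue that implements it (Section~\ref{sec:verdict}).
\item \emph{A short proof of the finite-tableau theorem} of~\cite{YLB26}, with
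  the same tableau model, bounds, soundness, and completeness
  (Section~\ref{sec:tableau}).
\end{enumerate*}
All proofs are given in full and use no outside result. Several ingredients
are classical, notably the bound on how often a timed formula can change and
the cyclic reuse of clocks; Section~\ref{sec:related} gives their sources.

\section{Preliminaries: STL and Tableaux}
\label{sec:prelim}

\paragraph{Cuts and Intervals.}
We treat open and closed endpoints together by a standard device, the split
real line. For each real $s$, add two \emph{cuts} $s^-<s<s^+$, placed
immediately before and after $s$; thus $s^+<e^-$ whenever $s<e$. The
\emph{marker} of $s^-$ is $\bullet$, and that of $s^+$ is $\circ$. The set
$\cuts{\lambda}{\mu}=\{t\in\mathbb R\mid\lambda<t<\mu\}$ is nonempty iff
$\lambda<\mu$. Every nonempty bounded interval has this form for a unique
\emph{left cut} $\lambda$ and \emph{right cut} $\mu$, and it is left-closed iff
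$\lambda$ has marker $\bullet$. For example, $[1,2)=\cuts{1^-}{2^-}$ and
$\{1\}=\cuts{1^-}{1^+}$. We put $s^\pm-d=(s-d)^\pm$, $\lambda-\infty=-\infty$,
and $t+\infty=\infty$. Then $t+d<\lambda$ iff $t<\lambda-d$, for all
$d\in[0,\infty]$.

\paragraph{Partitions.}
A \emph{partition} $\J$ of $[0,\tau)$ consists of the intervals
$J_i=\cuts{\beta_i}{\beta_{i+1}}$, $0\le i<N$, given by cuts
$0^-=\beta_0<\dots<\beta_N=\tau^-$. The length $|J_i|$ may be zero. A
\emph{step function} on $\J$ is a function $z:[0,\tau)\to\{0,1\}$ with a
constant value $z_i$ on each $J_i$. The \emph{blocks} of $z$ in an interval $W$
are the maximal subintervals of $W$ on which $z$ is constant. Consecutive
blocks have different values.

\paragraph{Signal Temporal Logic.}
A \emph{signal} is a function $\sigma:[0,\tau)\to\mathbb R^X$, where $X$ is a
finite set of variables and $\tau>0$. Formulas are generated by
\[
\varphi ::= \true \mid p \mid \neg\varphi \mid \varphi\wedge\varphi
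\mid \varphi\U_I\varphi .
\]
An \emph{atom} $p$ is a comparison $f(\vec x)\bowtie0$, with $f$ a real function
and ${\bowtie}\in\{<,\le,=,\ge,>\}$. The interval $I$ is $[a,b]$ with
$0\le a<b<\infty$, or $[a,\infty)$ with $a\ge0$, in which case we put
$b=\infty$.

Let $x,y:[0,\tau)\to\{0,1\}$. A \emph{witness} for $t$ is a time
$t'\in(t+I)\cap[0,\tau)$ such that $y(t')=1$ and $x=1$ on $[t,t']$. Let
$(x\U_I y)(t)$ be $1$ if $t$ has a witness, and $0$ otherwise. Given $\sigma$,
the \emph{truth function} $\sem{\varphi}:[0,\tau)\to\{0,1\}$ is defined
pointwise for atoms and Boolean operators, and by
$\sem{\chi\U_I\psi}=\sem{\chi}\U_I\sem{\psi}$. We write
$\sigma,t\models_\tau\varphi$ for $\sem{\varphi}(t)=1$.

A partition is \emph{fully stable} for $\varphi$ if $\sem{\psi}$ is a step
function on it for every subformula $\psi$. A signal has \emph{finite
variability} for $\varphi$ if it has such a partition. Let
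$r(I)=\lceil b/(b-a)\rceil$ if $b<\infty$, and $r(I)=1$ otherwise. The
\emph{resolution} $r(\varphi)$ is the largest $r(I)$ in $\varphi$, or $1$ if
$\varphi$ has no temporal operator. The size of $\varphi$ is $|\varphi|$.

\paragraph{Positive Formulas.}
Disjunction, release, $\Diamond_I$, and $\square_I$ are the usual
abbreviations, and untimed operators have $I=[0,\infty)$. A formula is
\emph{positive} if every atom occurs under an even number of negations. The
negation-free normal form used in~\cite{YLB26} becomes positive when its
abbreviations are unfolded. In any other formula, replace each atom $p$ under an
odd number of negations by $\neg\bar p$, where $\bar p$ is the complementary
atom (for $f=0$, take $|f|>0$). These steps introduce only subformulas
equivalent to a constant, an old subformula, or the negation of one. They
preserve the meaning, the fully stable partitions, and the resolution, and they
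change the size by a constant factor. We therefore assume that $\varphi$ is
positive.

\paragraph{Tableaux.}
We use the model of~\cite[Section~4.3]{YLB26}, with its recursive definition of
traces written out position by position. A \emph{guard} is a finite conjunction
of clock constraints $c\bowtie e$, and a \emph{reset} is a set of assignments
$c:=e$ to distinct clocks, where $e\ge0$ is a constant. A \emph{tableau}
$(X,X_c,S,T,T_0,S_F,\mathcal L)$ has clocks $X_c$, states $S$, transitions
$(s,\eta,s')\in T$, initial transitions $(\eta,s)\in T_0$, and final states
$S_F$. Each $\eta=(C,\Lambda)$ is a guard and a reset. Each state $s$ has a set
$\mathcal L(s)$ of labels of the forms $\ast$, $\lty(m)$, and $[p]$, where $m$
is a marker and $p$ is an atom. An \emph{accepting run} is a sequence
$\eta_0s_0\cdots\eta_ns_n$ with $(\eta_0,s_0)\in T_0$,
$(s_{i-1},\eta_i,s_i)\in T$ for $1\le i\le n$, and $s_n\in S_F$.

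\begin{definition}
Fix a signal $\sigma$ and a partition $\J$ of its domain into $N$ intervals.
Consider an accepting run with $n\le N$ and $\eta_i=(C_i,\Lambda_i)$. Starting
from a clock valuation $\alpha_0$, obtain $\alpha_{i+1}$ from $\alpha_i$ by
applying $\Lambda_i$ and then adding $|J_i|$ to every clock. The run is
\emph{satisfied} from $\alpha_0$ if, for each $i\le n$, the valuation $\alpha_i$
satisfies $C_i$ and all labels of $s_i$ hold, where:
\begin{enumerate*}[label=(\roman*)]
\item $\ast$ holds iff $i=N$;
\item $\lty(m)$ holds iff $\beta_i$ has marker $m$; and
\item $[p]$ holds iff $i<N$ and $\sem{p}=1$ on $J_i$.
\end{enumerate*}
The tableau \emph{recognizes} $\sigma$ with respect to $\J$ if some accepting
run is satisfied from every $\alpha_0$.
\end{definition}

\section{Verdicts and Queues}
\label{sec:verdict}

This section deals with a single until operator. Fix its interval $I$, with
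endpoints $a<b$, a partition $\J$, and step functions $x,y$ on $\J$. Let
$u=x\U_I y$. We first describe $u$ by verdicts, then bound the number of its
blocks that can await a verdict, and finally build a queue that tests whether a
guess equals $u$.

\subsection{The First-Verdict Rule}

An interval on which $x$ is false ends every search for a witness. An interval
on which $x$ and $y$ are true supplies a witness to the searches whose windows
have opened. Any other interval ends just the searches whose windows have
closed.

\begin{definition}\label{def:verdict}
The \emph{delay} $d_i$ and the \emph{verdict} $v_i$ of $J_i$ are
\[
(d_i,v_i)=
\begin{cases}
(0,0)&\text{if }x_i=0,\\
(a,1)&\text{if }x_i=1\text{ and }y_i=1,\\
(b,0)&\text{if }x_i=1\text{ and }y_i=0.
\end{cases}
\]
The interval $J_i$ \emph{decides} a time $t\in[0,\tau)$ if $t+d_i<\beta_{i+1}$.
\end{definition}

Several intervals may decide the same time, with different verdicts. The
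earliest one is always right.

\begin{lemma}\label{lem:first}
We have $u(t)=1$ iff some interval decides $t$ and the first such interval has
verdict $1$.
\end{lemma}

\begin{proof}
($\Rightarrow$) Let $t'\in J_j$ be a witness for $t$. Then $x_j=y_j=1$ and
$t+a\le t'<\beta_{j+1}$, so $J_j$ decides $t$ with verdict $1$. Suppose that
some $J_k$ with $k<j$ decides $t$ with verdict $0$. If $x_k=0$, then
$t<\beta_{k+1}<t'$, so $[t,t']$ meets $J_k$, although $x=1$ on $[t,t']$. If
$x_k=1$, then $t'\le t+b<\beta_{k+1}\le\beta_j$, although $t'\in J_j$. Both
cases are impossible.

($\Leftarrow$) Let $J_i$ be the first interval that decides $t$, and let
$v_i=1$. Then $x_i=y_i=1$ and $t+a<\beta_{i+1}$. Also $\beta_i<t+b$: this is
clear if $i=0$, and otherwise $J_{i-1}$ does not decide $t$, so
$\beta_i<t+d_{i-1}\le t+b$. Hence $t+I$ lies neither entirely after nor
entirely before $J_i$, and the two share a point $t'$. If $J_k$ meets $[t,t']$
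and $k\ne i$, then $k<i$ and $t<\beta_{k+1}$. This forces $x_k=1$, since
otherwise $J_k$ would decide $t$. Thus $t'$ is a witness for $t$.
\end{proof}

\subsection{Pending Times}

Starting from $P_0=\emptyset$, define for $0\le i<N$
\[
W_i=P_i\cup J_i,\qquad
D_i=\{t\in W_i\mid t<\beta_{i+1}-d_i\},\qquad
P_{i+1}=W_i\setminus D_i .
\]
No interval decides a time that lies after it. Hence, by induction, $P_i$ is
the set of times before $\beta_i$ that none of $J_0,\dots,J_{i-1}$ decides, and
$D_i$ is the set of times first decided by $J_i$. Since $D_i$ is an initial
segment of $W_i$, each $W_i$ is an interval with right cut $\beta_{i+1}$, and
each $P_i$ is empty or an interval with right cut $\beta_i$. The disjoint sets
$D_0,\dots,D_{N-1},P_N$ cover $[0,\tau)$, and Lemma~\ref{lem:first} says that
\begin{equation}\label{eq:verdict}
u=v_i\ \text{ on each }D_i,\qquad\quad u=0\ \text{ on }P_N .
\end{equation}

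\begin{example}\label{ex:sets}
Let $\tau=7$ and $I=[2,3]$. Let $x=1$ everywhere, and let $y=1$ exactly on
$[4,5)$. Then $u=1$ exactly on $[1,3)$. The coarsest partition on which $y$ and
$u$ are step functions gives the following sets, with $P_5=[4,7)$.
\[
\begin{array}{c|ccccc}
J_i       &[0,1)    &[1,3)    &[3,4)&[4,5)&[5,7)\\ \hline
(d_i,v_i) &(3,0)    &(3,0)    &(3,0)&(2,1)&(3,0)\\
W_i       &[0,1)    &[0,3)    &[0,4)&[1,5)&[3,7)\\
D_i       &\emptyset&\emptyset&[0,1)&[1,3)&[3,4)
\end{array}
\]
\end{example}

The set $W_i$ may contain arbitrarily many partition intervals, but it contains
few blocks of $u$. This is the familiar bounded-variability
argument~\cite{AFH96,MNP06}. Put $K=2r(I)+4$.

\begin{lemma}\label{lem:blocks}
If $u$ is a step function on $\J$, then it has at most $K$ blocks in each
$W_i$.
\end{lemma}

\begin{proof}
Since $u$ is constant on $J_i$, it suffices to show that it has at most
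$2r(I)+3$ blocks in $P=P_i$. Assume that $P\ne\emptyset$, so $i>0$. We have
$x=1$ on $P$, because an interval with $x_k=0$ decides its own points.
Moreover, $P$ has length at most $b$, because every $t\in P$ satisfies
$t<\beta_i<t+d_{i-1}\le t+b$.

Call a block in $P$ \emph{inner} if it is neither the first nor the last. Let
$B$ be an inner block with value $1$, let $t\in B$, and let $t'$ be a witness
for $t$. Then $t'$ is also a witness for every $s\in P\cap(t'-I)$, since
$[s,t']\subseteq P\cup[t,t']$. So the interval $t'-I$ contains $t$ and avoids
the two blocks adjacent to $B$, which gives $t'-I\subseteq B$. For $b=\infty$
this is impossible. For $b<\infty$ it shows that $B$ has length at least $b-a$.
In either case, at most $r(I)$ inner blocks have value $1$. As values
alternate, there are at most $2r(I)+1$ inner blocks.
\end{proof}

\subsection{Checking a Guess with a Queue}

Let $z$ be a step function on $\J$, which we regard as a guess for $u$. To
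test~\eqref{eq:verdict} with $z$ in place of $u$, it suffices to remember the
blocks of $z$ among the pending times. We use $K$ clocks $c_0,\dots,c_{K-1}$.

\begin{definition}
A \emph{queue} is a list of at most $K$ entries. Each entry consists of a value
in $\{0,1\}$, a marker, and a clock, and the indices of the clocks are
consecutive modulo $K$. At a cut $s^\pm$, a queue and a clock valuation
\emph{represent} $z$ on an interval $W$ if the entries correspond, in order, to
the blocks of $z$ in $W$, as follows: the entry for a block with left cut
$e^\pm$ holds the value of the block, the marker of that left cut, and a clock
whose value is $s-e$.
\end{definition}

A representation is preserved when the current cut and the clocks advance by
the same amount. The number of queues is at most
$1+K\sum_{k=1}^K4^k\le8^K$.

Two operations can be performed at a cut $\beta$ with marker $m$. The first
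records a new guess, and the second applies a verdict.

\begin{description}[font=\normalfont]
\item[$\push(w)$.]
If the queue has a last entry with value $w$, do nothing. Otherwise, fail if
the queue has $K$ entries. If it has fewer, append $(w,m,c)$ and reset $c:=0$,
where $c$ is the next clock in cyclic order ($c_0$ if the queue is empty).

\item[$\chk(d,v)$.]
The queue must be nonempty. Let $\lambda_1,\dots,\lambda_k$ be the left cuts
recorded by its entries, and put $\lambda_{k+1}=\beta$ and $\gamma=\beta-d$.
Use the first case that applies, and fail if none does.
\begin{enumerate}[label=(\alph*)]
\item If $\gamma\le\lambda_1$, do nothing.
\item If $\gamma<\lambda_2$ and the first entry has value $v$, change the marker
  of that entry to $m$ and reset its clock to $d$.
\item If $\gamma=\lambda_2$ and the first entry has value $v$, delete that
  entry.
\end{enumerate}
\end{description}

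The comparisons in $\chk$ require only guards. If $d=\infty$, case (a) applies.
Otherwise, consider an entry with clock $c$ and left cut $\lambda$. If $c<d$
then $\gamma<\lambda$, and if $c>d$ then $\gamma>\lambda$. If $c=d$, the two
cuts are ordered as their markers are, with $\bullet$ before $\circ$. When
$k=1$, no clock is needed for $\lambda_2=\beta$, since $\gamma=\beta$ if $d=0$
and $\gamma<\beta$ otherwise.

Accordingly, an \emph{outcome} of a check is a guard that selects one of $c<d$,
$c=d$, and $c>d$ for each of the first two entries (or for the only entry). For
$d=\infty$, the only outcome is the empty guard. Every valuation satisfies
exactly one outcome, and the effect of $\chk(d,v)$ is determined by the queue,
the marker $m$, and the outcome.

\begin{definition}\label{def:accept}
Start with the empty queue and any clock valuation. For $i=0,\dots,N-1$,
perform $\push(z_i)$ at $\beta_i$, advance the clocks by $|J_i|$, and perform
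$\chk(d_i,v_i)$ at $\beta_{i+1}$. The queue \emph{accepts} $z$ if no operation
fails and all entries that remain have value $0$.
\end{definition}

\begin{example}
Take $z=u$ in Example~\ref{ex:sets}. The first three pushes create entries with
values $0,1,0$, and the last two do nothing. The five checks use cases (a), (a),
(c), (c), and (b). The one remaining entry describes $[4,7)$ and has value $0$,
so $z$ is accepted.
\end{example}

\begin{lemma}\label{lem:queue}
The queue accepts $z$ iff $z=u$. The outcomes of its checks do not depend on the
initial valuation.
\end{lemma}

\begin{proof}
We show by induction that, until an operation fails, the queue represents $z$
on $P_i$ before $\push(z_i)$ and on $W_i$ after it. Initially, both the queue
and $P_0$ are empty.

Adding $J_i$ to $P_i$ either extends the last block or starts a new block with
left cut $\beta_i$. Hence $\push(z_i)$ fails iff $z$ has more than $K$ blocks in
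$W_i$, and otherwise it yields a representation on $W_i$.

At the following check, $\beta=\beta_{i+1}$ and $D_i=\cuts{\lambda_1}{\gamma}$.
There are three possibilities.
\begin{itemize}
\item If $\gamma\le\lambda_1$, then $D_i$ is empty and $P_{i+1}=W_i$.
\item If $\lambda_1<\gamma\le\lambda_2$, then $D_i$ is a nonempty initial
  segment of the first block. For $\gamma=\lambda_2$ it is the whole block.
  Otherwise, the rest of the block has left cut $\gamma$, which has marker $m$
  and lies $d_i$ time units before $\beta$.
\item If $\gamma>\lambda_2$, then $k\ge2$, because $\gamma\le\beta$. So $D_i$
  meets the first two blocks, and $z$ is not constant on $D_i$.
\end{itemize}
Thus the check succeeds iff $z=v_i$ on $D_i$, and it then leaves a
representation on $P_{i+1}$. This completes the induction. The representation
fixes the value of every clock that is tested, which proves the second claim.

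If $z$ is accepted, then $z=v_i$ on each $D_i$ and $z=0$ on $P_N$, so $z=u$
by~\eqref{eq:verdict}. Conversely, let $z=u$. No push fails, by
Lemma~\ref{lem:blocks}. By~\eqref{eq:verdict}, no check fails and all remaining
entries have value $0$.
\end{proof}

\section{From Queues to Tableaux}
\label{sec:tableau}

We now run one queue for each until subformula of a positive formula $\varphi$.
The product is finite by definition. After constructing it, we characterize the
signals it recognizes and deduce the main theorem.

\subsection{The Product Construction}

A \emph{type} is a map $\nu$ from the subformulas of $\varphi$ to $\{0,1\}$ that
respects $\true$, $\neg$, and $\wedge$. Each subformula $\theta=\chi\U_I\psi$
receives its own $2r(I)+4$ clocks, and these clocks form $X_c$. A type $\nu$
determines a check for $\theta$, whose delay and verdict are given by
Definition~\ref{def:verdict} with $x_i=\nu(\chi)$ and $y_i=\nu(\psi)$. A
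\emph{joint outcome} is a conjunction of outcomes, one for each of these
checks.

\begin{definition}\label{def:tableau}
The tableau $\Tab_\varphi$ has the following components.
\begin{itemize}
\item \emph{States.} There is one final state $s_F$, with label set $\{\ast\}$.
  The other states are the triples $(\nu,m,q)$, where $\nu$ is a type, $m$ is a
  marker, and $q$ assigns a nonempty queue to each until subformula. Such a
  state has the labels $\lty(m)$ and $[p]$ for every atom $p$ with $\nu(p)=1$.

\item \emph{Initial transitions.} For each type $\nu$ with $\nu(\varphi)=1$,
  apply $\push(\nu(\theta))$ with marker $\bullet$ to the empty queue of every
  $\theta$, obtaining $q$. Add an initial transition to $(\nu,\bullet,q)$, with
  the empty guard and the resets of these pushes.

\item \emph{Ordinary transitions.} Take a state $(\nu,m,q)$, a joint outcome
  $C$, a type $\nu'$, and a marker $m'$. On the queue of every $\theta$, perform
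  the check determined by $\nu$, with the outcome in $C$, and then
  $\push(\nu'(\theta))$, both with marker $m'$. If no operation fails and the
  result is $q'$, add a transition to $(\nu',m',q')$, with guard $C$ and the
  resets of these operations.

\item \emph{Final transitions.} Take a state $(\nu,m,q)$ and a joint outcome
  $C$, and perform only the checks, with marker $\bullet$. If none fails and all
  remaining entries have value $0$, add a transition to $s_F$, with guard $C$
  and no reset.
\end{itemize}
\end{definition}

One guard and one reset suffice for a check followed by a push. Indeed, a push
tests no clock. Moreover, a check resets only a clock that stays in the queue,
whereas a push resets only a clock outside it.

\subsection{Correctness and Size}

Recognition amounts to the existence of a consistent family of guesses. The
guess for an atom is allowed to be smaller than its truth function, because a
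state makes no claim about the atoms that it guesses to be false.

\begin{lemma}\label{lem:runs}
$\Tab_\varphi$ recognizes $\sigma$ with respect to $\J$ iff there are step
functions $z_\psi$ on $\J$, one for each subformula $\psi$ of $\varphi$, such
that:
\begin{enumerate}[label=(\roman*)]
\item $z_{\true}=1$, $z_{\neg\psi}=1-z_\psi$, and
  $z_{\chi\wedge\psi}=\min(z_\chi,z_\psi)$, whenever these subformulas occur;
\item $z_\theta=z_\chi\U_I z_\psi$ for every subformula $\theta=\chi\U_I\psi$;
\item $z_p\le\sem{p}$ for every atom $p$ of $\varphi$; and
\item $z_\varphi(0)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Families satisfying (i) correspond to sequences of types
$\nu_0,\dots,\nu_{N-1}$, by letting $z_\psi=\nu_i(\psi)$ on $J_i$. An accepting
run visits $s_F$ only at its end. So its labels $\ast$ and $\lty(\cdot)$ hold
iff its states are
\[
(\nu_0,m_0,q_0),\ \dots,\ (\nu_{N-1},m_{N-1},q_{N-1}),\ s_F ,
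\]
where $m_i$ is the marker of $\beta_i$.

Fix the types, these markers, and an initial valuation. At each step, exactly
one joint outcome is satisfied. Hence at most one accepting run with these
types and markers has all its guards satisfied. By construction, such a run
performs, for each $\theta=\chi\U_I\psi$, the operations of
Definition~\ref{def:accept} with $x=z_\chi$, $y=z_\psi$, and $z=z_\theta$. It
exists iff $\nu_0(\varphi)=1$ and every queue accepts. By
Lemma~\ref{lem:queue}, this is equivalent to (ii) and (iv), and the run is the
same for all initial valuations. Finally, its labels $[p]$ hold iff (iii) does.
\end{proof}

We obtain the finite-tableau theorem of~\cite[Section~4.4]{YLB26}.

\begin{theorem}\label{thm:main}
Every STL formula $\varphi$ has a tableau $\Tab_\varphi$ with
$O(|\varphi|\cdot r(\varphi))$ clocks and $2^{O(|\varphi|\cdot r(\varphi))}$
states and transitions, such that for every signal $\sigma$ on $[0,\tau)$:
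\begin{enumerate}
\item (Soundness) If $\Tab_\varphi$ recognizes $\sigma$ with respect to some
  partition, then $\sigma,0\models_\tau\varphi$.
\item (Completeness) If $\sigma$ has finite variability for $\varphi$ and
  $\sigma,0\models_\tau\varphi$, then $\Tab_\varphi$ recognizes $\sigma$ with
  respect to every partition that is fully stable for $\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
As explained in Section~\ref{sec:prelim}, we may assume that $\varphi$ is
positive. Let it have $\ell\le|\varphi|$ subformulas. The tableau of
Definition~\ref{def:tableau} has $M\le\ell\,(2r(\varphi)+4)$ clocks and at most
$1+2^{\ell+1}8^M$ states. A transition is determined by its source, its target,
and one of at most $9^\ell$ joint outcomes. This gives the size bounds.

(1) Take the functions $z_\psi$ of Lemma~\ref{lem:runs}. We claim that
$z_\psi\le\sem{\psi}$ for every occurrence of a subformula $\psi$ under an even
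number of negations, and $z_\psi\ge\sem{\psi}$ for every occurrence under an odd
number. For $\true$, equality holds. For atoms, the claim is (iii), since
$\varphi$ is positive. The inductive steps follow from (i) and (ii), because
$\neg$ reverses the pointwise order, while $\wedge$ and $\U_I$ preserve it in
both arguments. Hence $\sem{\varphi}(0)\ge z_\varphi(0)=1$.

(2) On a fully stable partition, the truth functions $z_\psi=\sem{\psi}$ are
step functions, and they satisfy (i)--(iv). Apply Lemma~\ref{lem:runs}.
\end{proof}

The theorem applies in particular to formulas in the normal form
of~\cite{YLB26}, and the labels then mention only atoms of the given formula.
It also applies directly to formulas containing timed until. For these, the
partition has to be stable only for the original subformulas, and not for the
additional ones that the normal form would introduce.

\section{Related Work}
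\label{sec:related}

\paragraph{Tableaux for STL}
Theorem~\ref{thm:main}, the tableau model, and the requirement of completeness
for every fully stable partition are due to Yu, Lee, and Bae~\cite{YLB26}. We
know of no other proof of their theorem. Their states contain obligations,
which are generated by expansion and must later be merged. Our states contain
all truth values, as in the classical construction for linear temporal
logic~\cite{VW86}. A complete guess leaves nothing to expand, and merging
reduces to the case in which a push does nothing.

\paragraph{From MITL to Automata.}
Alur, Feder, and Henzinger~\cite{AFH96} showed that non-singular timing
intervals allow Metric Interval Temporal Logic (MITL) to be checked with
finitely many clocks. Maler, Ni\v{c}kovi\'c, and Pnueli~\cite{MNP06} organized
the translation as a product of temporal testers, which guess and verify the
truth functions of subformulas. Our queue is a tester in this sense, and
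Lemma~\ref{lem:blocks} adapts their variability bound to the pending times of a
timed until. Ferr\`ere et al.~\cite{FMNP19} simplify the testers by rewriting
formulas into a few basic modalities. The auxiliary formulas can change value
inside an interval that is fully stable for the original formula, so that
construction does not directly give part~(2) of Theorem~\ref{thm:main}. Roohi
and Viswanathan~\cite{RV18} also note that clocks can be reused in queue order.

\paragraph{Encodings by Change Points.}
The earlier construction closest to ours is that of Bersani, Rossi, and
San~Pietro~\cite{BRS13}, who reduce MITL satisfiability to a discrete temporal
logic with clocks. Their positions include the times at which subformulas
change, and the recent changes of each timed eventuality are recorded by
$2\lceil b/(b-a)\rceil$ cyclically reset clocks. We use the same kind of
storage. They eliminate timed until, translate several shapes of timing
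interval separately, and treat left-closed, right-open signals before general
ones. Lemma~\ref{lem:first} covers all cases of our setting with one rule.

\paragraph{Online Monitoring.}
Keeping only the part of a truth function that is still undetermined is a
standard idea in monitoring; see the incremental procedure of Maler and
Ni\v{c}kovi\'c~\cite{MN13}. For past operators, Ulus~\cite{Ulus26} maintains a
set of marked future times, updated by cases on the current values of the
operands. Definition~\ref{def:verdict} is in the same spirit. We use it to check
guesses with finite control, at the boundaries of a given partition.

\paragraph{Pointwise Semantics.}
Recent simplifications for MITL over timed words predict witnesses with
timers~\cite{AGGS24}, or bound sets of timed obligations by merging
them~\cite{BSV26}. They evaluate formulas only at events, and so address a
different semantics from that of Theorem~\ref{thm:main}.

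\section{Concluding Remarks}
\label{sec:conclusion}

The times at which an until formula is still undecided form a single interval,
which grows on the right and is consumed from the left. The finite-tableau
theorem follows by storing the guesses on this interval in a queue. The cuts
account for open and closed endpoints once, in the comparison of a clock with a
delay.

We have not revisited the translation to hybrid automata or the experiments
of~\cite{YLB26}. Our tableau meets the same asymptotic bounds, but it guesses
every subformula in every state, so it may be larger on particular formulas.
Comparing the two constructions after minimization is left for future work.

\end{document}
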